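\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dff}[thm]{Definition}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\HH}{\mathbb{H}}

\title[Counting intersections with the Goldman bracket]{Counting intersections with the Goldman bracket by splitting along a simple separating curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Chas's conjecture that the number of terms in the Goldman bracket of a non-power closed curve with its inverse is twice the self-intersection number of the curve. More generally, we show that nothing cancels in the bracket $[x^m,x^n]$ when $m\neq n$, on closed surfaces as well as on surfaces with boundary. For two different curves, we prove that nothing cancels in $[x^m,y^n]$ when $|m|,|n|\geq 2$, and that this range of exponents is optimal. We also obtain a formula for the intersection number of any two curves in terms of $[x,y^2]$ and $[x^2,y]$. The proofs encode a pair of equal terms by a map from a surface of genus two, which is then split along a simple separating curve.
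\end{abstract}

\maketitle

\section{Introduction}

The Goldman bracket \cite{Gol86} is a Lie bracket on the free abelian group generated by the free homotopy classes of oriented closed curves on an oriented surface. Each intersection point of two curves contributes their loop product at that point, with a sign. Write $\|\cdot\|$ for the number of terms counted with multiplicity, that is, the sum of the absolute values of the coefficients. Then $\|[x,y]\|$ is at most the minimal number $i(x,y)$ of intersection points of two transverse representatives. Equality holds when one of the curves is simple \cite{Cha10}. In general terms may cancel, and the bracket of two distinct classes can vanish even though $i(x,y)>0$ \cite{Cha04}.

Let $x$ be a class that is not a proper power, and let $\si(x)$ be its minimal self-intersection number. On the basis of computer experiments, Chas asked in \cite[Section 5.3]{Cha04} whether
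\[
\|[x,x^{-1}]\|=2\si(x)
\qquad\text{and, more generally,}\qquad
\|[x^m,x^n]\|=2|mn|\si(x)
\]
for all distinct non-zero integers $m$ and $n$. The first identity is recorded as a conjecture in \cite{CKa22}, where the case of $[x,x^2]$ is also listed as open.

Chas and Krongold \cite{CKr10} proved the second identity on surfaces with non-empty boundary for positive exponents, one of which is at least three. Chas and Gadgil \cite{CG16} showed, for all surfaces and orbifolds of finite type, that brackets of high powers compute intersection and self-intersection numbers; in their theorems the required size of the exponents depends on the curves. For small exponents, the \emph{vanishing} of a bracket is known to detect simplicity \cite{APPR23,CKa23} and disjointness \cite{Wak25}, and Kabiraj \cite{Kab18} showed that equal terms come from equal angles. A vanishing criterion requires one term to survive, while a count requires all of them to survive. To our knowledge, no fixed pair of exponents was known to compute $\si(x)$ for all curves on a closed hyperbolic surface, or to compute $i(x,y)$ for all pairs of curves on any hyperbolic surface.

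In this article we answer both of Chas's questions. Throughout, $\Sigma$ is a compact connected oriented surface of negative Euler characteristic, with or without boundary. (On the remaining compact oriented surfaces every non-power class is simple.) We prove that different crossings not only fail to cancel, but give different classes.

\begin{thm}[Theorem \ref{self}]\label{intro1}
Let $x$ be a non-power class and let $m\neq n$ be non-zero integers. Then $[x^m,x^n]$ is a linear combination of exactly $2\si(x)$ distinct classes, each with coefficient $\pm mn$. In particular,
\[
\|[x,x^{-1}]\|=2\si(x)\qquad\text{and}\qquad\|[x,x^2]\|=4\si(x).
\]
\end{thm}

For two different curves, the large exponents of \cite{CG16} may be replaced by squares.

\begin{thm}[Theorem \ref{mutual}]\label{intro2}
Let $x$ and $y$ be non-power classes with $y\neq x^{\pm1}$, and let $|m|,|n|\geq2$. Then $[x^m,y^n]$ is a linear combination of exactly $i(x,y)$ distinct classes, each with coefficient $\pm mn$.
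\end{thm}

When only one curve is raised to a power, cancellation forces the other curve to be long. Let $\ell$ denote geodesic length in any hyperbolic metric on $\Sigma$ with geodesic boundary.

\begin{thm}[Theorem \ref{onepower} and Corollary \ref{formula}]\label{intro3}
Let $x$ and $y$ be non-trivial classes and let $|n|\geq2$. If $\ell(x)\leq(|n|-1)\ell(y)+\log16$, then $\|[x,y^n]\|=|n|\,i(x,y)$. Consequently, any two classes satisfy
\[
i(x,y)=\tfrac12\max\big\{\|[x,y^2]\|,\ \|[x^2,y]\|\big\}.
\]
\end{thm}

These results are sharp on every $\Sigma$. Theorem \ref{intro2} fails for each pair of non-zero exponents one of which is $\pm1$, and the factor $|n|-1$ in Theorem \ref{intro3} cannot be increased (Proposition \ref{sharp}).

Our strategy has a parallel in the decomposition theorem of Ashton and Rivera \cite{AR26}. They cut a surface along a simple separating curve, write loops as cyclic words alternating between the two sides, and recover the Goldman--Turaev Lie bialgebra from the pieces in the manner of the Seifert--van Kampen theorem. Amalgamated products had been used earlier by Chas \cite{Cha10} to treat the bracket with a simple curve. We also split along a curve, but the surface that we cut is not $\Sigma$. Two equal terms of a bracket determine a map to $\Sigma$ from a four-holed sphere, which closes up to a surface of genus two. When the curves are powers as above, classical results on free groups and handlebodies show that this map kills a simple separating curve on a suitable subsurface. Each side of that curve contributes a cyclic group. The problem is thereby moved to a one-holed torus or a pair of pants, where it can be solved directly.

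Section \ref{Sec:Groups} collects the group theory that we use. In Section \ref{Sec:Bracket} we describe the terms of the bracket and attach surfaces to a pair of equal terms. Section \ref{Sec:Splitting} contains the splitting results, and Section \ref{Sec:Counting} deduces Theorems \ref{intro1}--\ref{intro3} from them. Three trace computations are left to the Appendix.

\section{Free Groups and Two-Generator Fuchsian Groups}\label{Sec:Groups}

An element of a group is a \emph{proper power} if it equals $g^k$ for some $g$ in the group and some $k\geq2$, and a \emph{non-power} otherwise. An element of a free group is \emph{primitive} if it belongs to a basis. We write $g\sim_K h$ if $g$ and $h$ are conjugate in $K$.

\subsection{Free groups}
We need three classical theorems.

\begin{thm}[Cohen--Lyndon \cite{CL63}]\label{CL}
Let $a$ be a non-power element of a free group $F$, with normal closure $N$. There is a set $U$ of coset representatives for $N$ in $F$ such that $\{uau^{-1}\}_{u\in U}$ is a basis of $N$. In particular, every conjugate of $a$ in $F$ is conjugate in $N$ to a member of this basis.
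\end{thm}

\begin{thm}[Baumslag--Steinberg \cite{BS64}, rank two case]\label{BS}
Let $H$ be a subgroup of rank two of a free group $F$. If $w\in H$ is a proper power in $F$, then $w$ is primitive in $H$ or a proper power in $H$.
\end{thm}

\begin{thm}[Cohen--Metzler--Zimmermann \cite{CMZ81}]\label{CMZ}
Suppose that $b^{p_1}z^{q_1}\cdots b^{p_r}z^{q_r}$, with $r\geq1$ and all exponents non-zero, is primitive in the free group with basis $(b,z)$. Then one of the sequences $(p_j)$, $(q_j)$ is constantly $1$ or constantly $-1$, and any two entries of the other differ by at most one.
\end{thm}

\subsection{Surface groups}
Fix a hyperbolic metric on $\Sigma$ with geodesic boundary, and regard $G=\pi_1(\Sigma)$ as a discrete subgroup of $\mathrm{PSL}_2(\mathbb R)$ acting on the hyperbolic plane $\HH$. Every $g\neq1$ in $G$ is hyperbolic, so it has an oriented axis and a translation length $\ell(g)$. The following standard facts will be used freely.
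\begin{enumerate}
\item[(G1)] Abelian subgroups of $G$ are cyclic, and roots in $G$ are unique. If $g\neq1$ and $g^m\sim_G g^n$, then $m=n$.
\item[(G2)] A subgroup $H$ of $G$ is free unless $\HH/H$ is a closed surface of genus at least two. Hence every subgroup generated by three elements is free, and two non-commuting elements form a basis of the subgroup they generate.
\end{enumerate}

\subsection{Subgroups of torus type and of pants type}
Let $u,v\in G$ be non-commuting and put $K=\langle u,v\rangle$. The convex core $\Sigma_K$ of $\HH/K$ is a compact oriented hyperbolic surface of Euler characteristic $-1$. We say that $K$ is of \emph{torus type} if $\Sigma_K$ is a one-holed torus, and of \emph{pants type} if it is a pair of pants.

A non-trivial element is \emph{peripheral in $K$} if it is conjugate in $K$ to a power of a boundary loop of $\Sigma_K$. Its axis then lies in the boundary of the convex hull of the limit set of $K$. Therefore \emph{the axis of a peripheral element is not crossed by the axis of any element of $K$}.

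Lift $u$ and $v$ to $\mathrm{SL}_2(\mathbb R)$ and set
\begin{equation}\label{kappa}
\kappa(u,v)=\tr(uvu^{-1}v^{-1})-2=(\tr u)^2+(\tr v)^2+(\tr uv)^2-\tr u\,\tr v\,\tr uv-4 .
\end{equation}
This number does not depend on the lifts. By a theorem of Nielsen, the commutator of a basis of $K$ is unique up to conjugation and inversion, so $\kappa(u,v)$ depends only on $K$. We recall the following facts; see \cite[Section 4]{Gol09} and, for (P3), \cite[Section 4.2]{Bus92}.
\begin{enumerate}
\item[(T)] If $K$ is of torus type, then $\kappa(u,v)<0$, and every basis of $K$ is represented on $\Sigma_K$ by two simple closed geodesics that cross exactly once.
\item[(P1)] If $K$ is of pants type with boundary lengths $\ell_1,\ell_2,\ell_3$, and $\tau_j=2\cosh(\ell_j/2)>2$, then
\[
\kappa(u,v)=\tau_1^2+\tau_2^2+\tau_3^2+\tau_1\tau_2\tau_3-4>16 .
\]
\item[(P2)] If $\tr u>2$, $\tr v>2$ and $\tr uv<-2$, then $K$ is of pants type and $u$ and $v$ are peripheral in $K$.
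\item[(P3)] On a pair of pants, a shortest non-peripheral closed geodesic is a figure eight. Its length $\ell$ satisfies $2\cosh(\ell/2)=\tau_1\tau_2+\tau_3$ for some numbering of the boundary components.
\end{enumerate}

In the next three lemmas, $c$ and $d$ are non-commuting elements of $G$. The proofs are in the Appendix.

\begin{lem}\label{type}
For every integer $n\neq0$,
\[
\kappa(c,d^n)=\kappa(c,d)\,\frac{\sinh^2(n\ell(d)/2)}{\sinh^2(\ell(d)/2)} .
\]
Hence $\langle c^m,d^n\rangle$ has the same type as $\langle c,d\rangle$ for all non-zero $m$ and $n$.
\end{lem}

\begin{lem}\label{equal}
If $\langle c,d\rangle$ is of pants type and $\ell(c)=\ell(d)$, then $c$ and $d$ are peripheral in $\langle c,d\rangle$.
\end{lem}

\begin{lem}\label{long}
Suppose that $\langle c,d\rangle$ is of pants type and that $|n|\geq2$. If $g\in\langle c,d^n\rangle$ is non-trivial and not peripheral in $\langle c,d^n\rangle$, then
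\[
\ell(g)>(|n|-1)\ell(d)+\log16 .
\]
\end{lem}

\section{The Goldman Bracket and its Coincidences}\label{Sec:Bracket}

\subsection{The Goldman bracket}
We identify free homotopy classes of oriented closed curves with conjugacy classes in $G$, and write $\widehat g$ for the class of $g$. A \emph{crossing pair} is a pair $(a,b)$ of non-trivial elements whose axes cross transversally. Its \emph{sign} $\epsilon(a,b)=\pm1$ is the intersection sign of the oriented axes. The members of a crossing pair do not commute.

For non-power classes $x$ and $y$, let $I(x,y)$ be the set of crossing pairs with $a\in x$ and $b\in y$, modulo simultaneous conjugation. This is the set of transverse crossings of the two closed geodesics, where a crossing is an ordered pair of branches. Geodesics minimize intersections, so
\[
\#I(x,y)=i(x,y),\qquad \#I(x,x)=2\si(x),\qquad i(x^m,y^n)=|mn|\,i(x,y);
\]
see \cite{FHS82} and \cite[Section 2]{CG16}. Represent $x^m$ and $y^n$ by geodesics, pushing one of them off the other if $y=x^{\pm1}$. Each element of $I(x,y)$ then gives $|mn|$ intersection points with the same sign and the same loop product. Goldman's definition becomes
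\begin{equation}\label{bracket}
[x^m,y^n]=mn\sum_{(a,b)\in I(x,y)}\epsilon(a,b)\,\widehat{a^mb^n};
\end{equation}
compare \cite[Section 3]{CG16}. For Theorem \ref{intro3} we will also need the known result for simple curves.

\begin{thm}[Chas \cite{Cha10}]\label{simple}
If $x$ and $y$ are classes on an oriented surface and $y$ has a simple representative, then $\|[x,y]\|=i(x,y)$.
\end{thm}

\subsection{Coincidences}

\begin{dff}
A \emph{coincidence} $(A,B;A',B')$ consists of two crossing pairs $(A,B)$ and $(A',B')$ such that
\[
A\sim_G A',\qquad B\sim_G B',\qquad AB=A'B'.
\]
It is \emph{trivial} if the two pairs are simultaneously conjugate, and \emph{cancelling} if they have opposite signs.
\end{dff}

Suppose that $(a,b)$ and $(a',b')$ give the same class in \eqref{bracket}, where $mn\neq0$. After conjugating the second pair we obtain a coincidence $(a^m,b^n;a'^m,b'^n)$. By uniqueness of roots, it is trivial exactly when the two pairs agree in $I(x,y)$. This gives two criteria, in which only coincidences with $A\in x^m$ and $B\in y^n$ are considered.
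\begin{enumerate}
\item[(C1)] If every coincidence is trivial, then the classes in \eqref{bracket} are pairwise distinct.
\item[(C2)] We have $\|[x^m,y^n]\|=i(x^m,y^n)$ if and only if no coincidence is cancelling.
\end{enumerate}

\begin{lem}\label{torus}
Suppose that the entries of a coincidence lie in a subgroup $K$ of torus type with a basis $(C,D)$ such that $A\sim_K A'\sim_K C$ and $B\sim_K B'\sim_K D$. Then the coincidence is trivial.
\end{lem}

\begin{proof}
By (T), the geodesics of $C$ and $D$ on $\Sigma_K$ cross exactly once. Both $(A,B)$ and $(A',B')$ represent this crossing, so they are simultaneously conjugate in $K$.
\end{proof}

\subsection{The surfaces associated to a coincidence}\label{surfaces}
Let $Q$ be a four-holed sphere, with
\[
\pi_1(Q)=\langle \mathsf A,\mathsf B,\mathsf A',\mathsf B'\mid \mathsf A\mathsf B=\mathsf A'\mathsf B'\rangle
\]
and oriented boundary loops $\mathsf A$, $\mathsf B$, $\mathsf B'^{-1}$, $\mathsf A'^{-1}$. Gluing $\mathsf A$ to $\mathsf A'$ produces a two-holed torus $R$. Gluing also $\mathsf B$ to $\mathsf B'$ produces a closed oriented surface $S$ of genus two. The two seams are disjoint non-separating simple closed curves $X$ and $Y$ in $S$, and $R$ is obtained by cutting $S$ along $Y$.

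Given a coincidence, choose $s,t\in G$ with $A'=sAs^{-1}$ and $B'=tBt^{-1}$. The group $\pi_1(S)$ is a double HNN extension of $\pi_1(Q)$. We define
\[
f\colon\pi_1(S)\longrightarrow G
\]
by sending $\mathsf A,\mathsf B,\mathsf A',\mathsf B'$ to $A,B,A',B'$ and the two stable letters to $s$ and $t$. Then
\[
f(\pi_1Q)=\langle A,B,A',B'\rangle,\qquad f(\pi_1R)=\langle A,B,s\rangle,\qquad H:=f(\pi_1S)=\langle A,B,s,t\rangle .
\]

\begin{lem}\label{ranktwo}
The group $H$ is free of rank two. So is $\langle H,g\rangle$ whenever $g\in G$ and $g^k\in H$ for some $k\neq0$.
\end{lem}

\begin{proof}
Suppose that $H$ is not free. Since it has four generators, (G2) shows that $\HH/H$ is a closed surface of genus two. Surface groups are Hopfian, so $f\colon\pi_1(S)\to H$ is an isomorphism, and it is therefore induced by a homeomorphism $S\to\HH/H$. The images of $X$ and $Y$ are disjoint curves representing $A$ and $B$. This is impossible, because the axes of $A$ and $B$ cross.

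Thus $H$ is free. The map $f^*$ embeds $H^1(H;\mathbb Q)$ in $H^1(S;\mathbb Q)$ as an isotropic subspace for the cup product, so $H$ has rank at most two. It is non-abelian, so its rank is two.

The group $\langle H,g\rangle$ is generated by $g$ and a basis of $H$, so it is free by (G2). These three generators satisfy a non-trivial relation, and free groups of finite rank are Hopfian. Hence the rank is less than three, and it is again two.
\end{proof}

\section{Splitting a Coincidence}\label{Sec:Splitting}

We fix a coincidence $(A,B;A',B')$ and keep the notation of Section \ref{surfaces}. For a closed curve $\alpha$, the equation $f(\alpha)=1$ does not depend on how $\alpha$ is joined to the basepoint.

\subsection{Two powers of the same curve}

\begin{prop}\label{splitQ}
Suppose that $A\in x^m$ and $B\in x^n$ for a non-power class $x$.
\begin{enumerate}
\item There is a simple closed curve $\alpha$ with $f(\alpha)=1$ that separates $Q$ into two pairs of pants.
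\item The group $K=\langle A,B,A',B'\rangle$ has a basis $(C,D)$ such that $A$, $B$, $B'^{-1}$, $A'^{-1}$ are, in some order, conjugate in $K$ to $C$, $C^{-1}$, $D$, $D^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $A=a^m$ and $B=ha^nh^{-1}$ with $a\in x$ and $h\in G$. By Lemma \ref{ranktwo}, the group $\langle H,a\rangle$ has two generators. Hence $F=\langle H,a,h\rangle$ has three, and is free. The element $a$ is a non-power in $F$, and each of $A,B,A',B'$ is conjugate in $F$ to a power of $a$. Let $N$ be the normal closure of $a$ in $F$. By Theorem \ref{CL}, $N$ has a basis such that each of $A,B,A',B'$ is conjugate \emph{in $N$} to a power of a basis element.

We now use transversality, as in Stallings's proof of Grushko's theorem \cite{Sta65}. Realize $N$ as the fundamental group of a graph $\Gamma$ that has one circle for each basis element, each circle being joined to a central vertex by an edge. Choose a map $\phi\colon Q\to\Gamma$ inducing $f\colon\pi_1(Q)\to N$. After a homotopy, $\phi$ sends each boundary component of $Q$ into one of the circles, and is transverse to the set $M$ of midpoints of the joining edges. Then $\phi^{-1}(M)$ is a finite union of disjoint simple closed curves in the interior of $Q$, and $f$ kills each of them.

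Suppose that each of these curves bounds a disk in $Q$. The complement $Q_0$ of the union of the disks is connected, and $\pi_1(Q_0)\to\pi_1(Q)$ is onto. Moreover $\phi(Q_0)$ lies in one component of $\Gamma\setminus M$, and every such component has cyclic fundamental group. This is impossible, since $A$ and $B$ do not commute. So some component $\alpha$ of $\phi^{-1}(M)$ does not bound a disk. It is not parallel to the boundary, since $A,B,A',B'$ are non-trivial. This proves (1).

By the Seifert--van Kampen theorem, $K$ is generated by the images of the fundamental groups of the two pairs of pants. Killing one boundary loop of a pair of pants leaves an infinite cyclic group, in which the other two oriented boundary loops are mutually inverse generators. Let $C$ and $D$ be the images of such generators for the two sides of $\alpha$. They generate the non-abelian group $K$, so they form a basis by (G2). This proves (2).
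\end{proof}

\subsection{One proper power}
Here the separating curve is found with the help of two theorems on $3$-manifolds.

\begin{thm}[Zieschang, Jaco; see {\cite[Lemma 2.2]{LR02}}]\label{handlebody}
Let $f$ be an epimorphism from $\pi_1(S)$ onto a free group $H$ of rank two. There is a handlebody $V$ with $\partial V=S$ and an isomorphism $\pi_1(V)\cong H$ under which the inclusion $S\subset V$ induces $f$.
\end{thm}

\begin{thm}[Handle addition lemma {\cite{Jac84}, \cite[Lemma 2.1.1]{CGLS87}}]\label{addition}
Let $V$ be a handlebody of genus two, and let $Y\subset\partial V$ be a simple closed curve such that $\partial V\setminus Y$ is incompressible in $V$. Then the manifold obtained by attaching a $2$-handle to $V$ along $Y$ is irreducible and has incompressible boundary.
\end{thm}

\begin{prop}\label{splitR}
Suppose that $B$ is a proper power in $G$, and let $s\in G$ be any element with $A'=sAs^{-1}$.
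\begin{enumerate}
\item There is a simple closed curve $\alpha$ with $f(\alpha)=1$ that separates $R$ into a pair of pants and a one-holed torus.
\item The group $T=\langle A,B,s\rangle$ has a basis of the form $(B,z)$, and $B'\sim_T B$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $B=b^k$ with $k\geq2$. By Lemma \ref{ranktwo}, $H$ is a subgroup of rank two of the free group $\langle H,b\rangle$. By Theorem \ref{BS}, $B$ is either primitive or a proper power in $H$.

Let $V$ be the handlebody given by Theorem \ref{handlebody}. It is well known that a simple curve on $\partial V$ which is primitive or a proper power misses an essential disk (compare \cite{CGo87}); we recall the argument. Attach a $2$-handle to $V$ along $Y$. The result $W$ has a torus as its boundary, and $\pi_1(W)$ is the quotient of $H$ by the normal closure of $B$. Suppose that $S\setminus Y$ is incompressible in $V$, so that Theorem \ref{addition} applies. By the loop theorem, $\pi_1(W)$ contains $\mathbb Z^2$, so $B$ is not primitive in $H$. By the sphere theorem, $W$ is aspherical, so $\pi_1(W)$ is torsion-free. A one-relator group whose relator is a non-trivial proper power has torsion \cite{LS77}, so $B$ is not a proper power in $H$ either. This is a contradiction.

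Hence there is a simple closed curve $\gamma$ in the interior of $R$ that bounds a disk in $V$ but not in $R$. We have $f(\gamma)=1$, and $\gamma$ is not parallel to $\partial R$ because $B\neq1$. If $\gamma$ separates $R$, we take $\alpha=\gamma$. Otherwise we choose a simple closed curve $\gamma'\subset R$ crossing $\gamma$ once, and let $\alpha$ be the boundary of a regular neighborhood of $\gamma\cup\gamma'$. This curve represents the commutator of $\gamma$ and $\gamma'$, so $f(\alpha)=1$. This proves (1).

By the Seifert--van Kampen theorem, $T=f(\pi_1R)$ is generated by the images of the fundamental groups of the two sides of $\alpha$. The pair of pants contains both components of $\partial R$. As in the previous proof, its image is generated by one element that is conjugate in $T$ to both $B$ and $B'$. The image of the one-holed torus is abelian, because its boundary is killed, and so it is cyclic by (G1). The two generators form a basis of the non-abelian group $T$. Conjugating this basis in $T$ gives (2).
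\end{proof}

\subsection{Two proper powers}
Proposition \ref{splitR} expresses $A$ as a cyclic word whose syllables alternate between the two sides of $\alpha$. If $A$ is also a proper power, this word has at most two syllables.

\begin{prop}\label{splitboth}
Suppose that $A$ and $B$ are both proper powers in $G$, and that $A$ is not conjugate to a power of $B$. Then the entries of the coincidence lie in a subgroup $T$ with a basis $(C,B)$ such that $A\sim_T A'\sim_T C$ and $B'\sim_T B$.
\end{prop}

\begin{proof}
Write $A=a^m$ and $B=b^n$ with $m,n\geq2$. We first apply Proposition \ref{splitR} to the coincidence $(B^{-1},A^{-1};B'^{-1},A'^{-1})$. It shows that $A$ is primitive in $T_0=\langle A,B,t\rangle$ and that $A'\sim_{T_0}A$. We may therefore choose $s$ in $T_0$.

Now apply Proposition \ref{splitR} to the original coincidence with this $s$. The group $T=\langle A,B,s\rangle$ has a basis $(B,z)$, and $A'\sim_T A$ and $B'\sim_T B$. Since $T\subset T_0$, the element $A$ is a non-power in $T$. If it is conjugate in $T$ to a power of $z$, that power is $z^{\pm1}$, and we take it for $C$. Otherwise
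\[
A\ \sim_T\ B^{p_1}z^{q_1}\cdots B^{p_r}z^{q_r}=b^{np_1}z^{q_1}\cdots b^{np_r}z^{q_r}
\]
with $r\geq1$ and all exponents non-zero.

The group $T'=\langle b,z\rangle$ contains $T$ and has basis $(b,z)$. An alternating word in a basis is a proper power exactly when its cyclic sequence of pairs of exponents is invariant under a non-trivial rotation. This condition is the same for $(p_j,q_j)$ as for $(np_j,q_j)$. Hence $A$ is a non-power in $T'$ as well. On the other hand, $A$ is a proper power in $\langle b,z,a\rangle$, which is free by (G2). By Theorem \ref{BS}, $A$ is primitive in $T'$.

We apply Theorem \ref{CMZ} in $T'$. Since $|np_j|\geq2$, the sequence $(q_j)$ is constantly $1$ or constantly $-1$. The numbers $np_j$ differ by at most one, so they are all equal. As $A$ is a non-power in $T$, it follows that $r=1$. Then $C=B^{p_1}z^{q_1}$, with $q_1=\pm1$, forms a basis of $T$ together with $B$.
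\end{proof}

\section{Counting Intersections}\label{Sec:Counting}

\subsection{Self-intersection numbers}

\begin{thm}\label{self}
Let $x$ be a non-power class and let $m\neq n$ be non-zero integers. Then $[x^m,x^n]$ is a linear combination of exactly $2\si(x)$ distinct classes, each with coefficient $\pm mn$.
\end{thm}

\begin{proof}
By \eqref{bracket} and (C1), it suffices to show that every coincidence with $A\in x^m$ and $B\in x^n$ is trivial. Let $K$ and $(C,D)$ be given by Proposition \ref{splitQ}, named so that $A$ corresponds to $C$. The elements $C$ and $D$ are non-zero powers of elements $c,d\in x$. These do not commute, and $\ell(c)=\ell(d)$.

Suppose that $\langle c,d\rangle$ is of pants type. By Lemma \ref{equal}, $c$ is peripheral in $\langle c,d\rangle$, and hence so is $A$. But $B$ lies in $\langle c,d\rangle$, and its axis crosses that of $A$. This contradiction shows that $\langle c,d\rangle$ is of torus type. By Lemma \ref{type}, so is $K$.

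One of $B$, $B'^{-1}$, $A'^{-1}$ corresponds to $C^{-1}$ in Proposition \ref{splitQ}. If it were $B$, then the axes of $A$ and $B$ would be crossing lifts of the geodesic of $C$ on $\Sigma_K$, which is simple by (T). If it were $B'^{-1}$, then $x^m=x^n$, contrary to (G1). So it is $A'^{-1}$. After inverting $D$ if necessary, we have $A\sim_K A'\sim_K C$ and $B\sim_K B'\sim_K D$. By Lemma \ref{torus}, the coincidence is trivial.
\end{proof}

\subsection{Intersection numbers}

\begin{thm}\label{mutual}
Let $x$ and $y$ be non-power classes with $y\neq x^{\pm1}$, and let $|m|,|n|\geq2$. Then $[x^m,y^n]$ is a linear combination of exactly $i(x,y)$ distinct classes, each with coefficient $\pm mn$.
\end{thm}

\begin{proof}
By skew-symmetry we may assume that $\ell(x)\leq\ell(y)$. Consider a coincidence with $A\in x^m$ and $B=b^n$, where $b\in y$. Since $y\neq x^{\pm1}$, the element $A$ is not conjugate to a power of $B$. Let $T$ and $(C,B)$ be given by Proposition \ref{splitboth}, and write $C=c^m$ with $c\in x$.

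Suppose that $\langle c,b\rangle$ is of pants type. As $\ell(c)\leq\ell(b)\leq(|n|-1)\ell(b)$, Lemma \ref{long} shows that $c$ is peripheral in $\langle c,b^n\rangle$. This group contains $T$, so $A$ is peripheral in it too. This is impossible, because the axis of $B$ crosses that of $A$. Hence $\langle c,b\rangle$ is of torus type, and so is $T$ by Lemma \ref{type}. By Lemma \ref{torus} the coincidence is trivial, and we conclude by \eqref{bracket} and (C1).
\end{proof}

\begin{thm}\label{onepower}
Let $x$ and $y$ be non-trivial classes, possibly proper powers, and let $|n|\geq2$. If
\[
\ell(x)\leq(|n|-1)\ell(y)+\log16,
\]
then $\|[x,y^n]\|=|n|\,i(x,y)$.
\end{thm}

\begin{proof}
Suppose that the conclusion fails. By (C2) there is a cancelling coincidence with $A\in x$ and $B=b^n$, where $b\in y$. Proposition \ref{splitR} gives a subgroup $T$ with basis $(B,z)$ that contains the four entries, with $A'\sim_T A$ and $B'\sim_T B$. Thus the same quadruple is a cancelling coincidence for the surface $\Sigma_T$.

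If $T$ were of torus type, then $B$ would be simple on $\Sigma_T$ by (T), and (C2) applied to $\Sigma_T$ would contradict Theorem \ref{simple}. So $T=\langle z,b^n\rangle$ is of pants type, and by Lemma \ref{type} so is $\langle z,b\rangle$. The element $A$ is not peripheral in $T$, since the axis of $B$ crosses its axis. Lemma \ref{long} now gives $\ell(x)>(|n|-1)\ell(y)+\log16$, contrary to the hypothesis.
\end{proof}

\begin{cor}\label{formula}
Any two classes $x$ and $y$ satisfy $2\,i(x,y)=\max\{\|[x,y^2]\|,\|[x^2,y]\|\}$.
\end{cor}

\begin{proof}
Both numbers on the right are at most $2\,i(x,y)$, and all three vanish if one of the classes is trivial. Otherwise we apply Theorem \ref{onepower} with $n=2$, squaring the longer of the two curves.
\end{proof}

\subsection{Sharpness}
The following examples extend Chas's example $[uv,u^2v]=0$ on a pair of pants \cite{Cha04,Cha10}.

\begin{prop}\label{sharp}
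For every $\Sigma$ and every $n\neq0$, there are non-power classes $x_k$ and $y_k$, for $k\geq2$, such that $y_k\neq x_k^{\pm1}$,
\[
\|[x_k,y_k^n]\|<|n|\,i(x_k,y_k),\qquad\text{and}\qquad\limsup_{k\to\infty}\frac{\ell(x_k)}{\ell(y_k)}\leq|n|-1 .
\]
\end{prop}

\begin{proof}
Replacing $y_k$ by its inverse changes the sign of $n$, so we assume $n\geq1$. Let $P\subset\Sigma$ be a $\pi_1$-injective pair of pants. It is a thickening of a rose with petals $u$ and $v$, oriented so that the cyclic order at the vertex is
\[
\text{start of }u,\quad\text{end of }u,\quad\text{end of }v,\quad\text{start of }v .
\]
Consider a positive word that begins with $u$ and ends with $v$, and a positive word that begins with $v$ and ends with $u$. Their axes in the universal cover of the rose pass through the base vertex along two linked pairs of edges. Hence the two words form a crossing pair, whose sign depends only on which of them is listed first.

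Put $w=v(u^kv)^{n-1}$, and let $x_k$ and $y_k$ be the classes of $uw$ and $u^kv$. Then $y_k^n$ is the class of $u^kw$. The two cyclic words are positive, distinct, and neither periodic nor peripheral in $P$. So $x_k$ and $y_k$ are non-power classes on $\Sigma$ with $y_k\neq x_k^{\pm1}$. The crossing pairs
\[
(uw,\ wu^k)\qquad\text{and}\qquad(wu,\ u^kw)
\]
have opposite signs, and both products are conjugate to $u^{k+1}w^2$. The first inequality follows from (C2).

Finally, $\ell(x_k)\leq(n-1)k\,\ell(u)+O(1)$ by the triangle inequality. Diagonalizing $u$ gives $\tr(u^kv)=pe^{k\ell(u)/2}+p'e^{-k\ell(u)/2}$ for constants $p$ and $p'$. Here $p\neq0$, since $u^kv$ is hyperbolic for all $k$. Hence $\ell(y_k)=k\,\ell(u)+O(1)$.
\end{proof}

\section{Appendix}\label{Sec:Appendix}

\begin{proof}[Proof of Lemma \ref{type}]
Put $\mu=\ell(d)/2$. After a conjugation we may choose lifts
\[
d=\begin{pmatrix}e^{\mu}&0\\0&e^{-\mu}\end{pmatrix},\qquad
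c=\begin{pmatrix}p&q\\q'&p'\end{pmatrix},\qquad pp'-qq'=1 .
\]
Then
\[
\kappa(c,d^n)=2pp'-qq'(e^{2n\mu}+e^{-2n\mu})-2=-4qq'\sinh^2(n\mu),
\]
which gives the formula. Since $\kappa$ is symmetric, $\kappa(c^m,d^n)$ has the sign of $\kappa(c,d)$. By (T) and (P1), this sign determines the type.
\end{proof}

\begin{proof}[Proof of Lemma \ref{equal}]
Choose lifts with $\tr c=\tr d=\tau>2$, and put $\zeta=\tr(cd)$ and $\zeta'=\tr(cd^{-1})$. The trace identity $\zeta+\zeta'=\tau^2$ and \eqref{kappa} give
\[
(\zeta-2)(\zeta'-2)=\tau^2\zeta-\zeta^2-2\tau^2+4=-\kappa(c,d).
\]
This is negative by (P1), so one of $\zeta$ and $\zeta'$ is less than $2$. Being the trace of a hyperbolic element, it is less than $-2$. Now (P2) applies to $(c,d)$ or to $(c,d^{-1})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{long}]
By Lemma \ref{type}, the group $\langle c,d^n\rangle$ is of pants type. Let $\tau_1,\tau_2,\tau_3>2$ be its boundary traces, numbered as in (P3). Since $\tau_1^2\tau_2^2>\tau_1^2+\tau_2^2$, we obtain from (P3) and (P1) that
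\begin{align*}
e^{\ell(g)}>4\cosh^2(\ell(g)/2)-4&\geq(\tau_1\tau_2+\tau_3)^2-4\\
&>\tau_1^2+\tau_2^2+\tau_3^2+\tau_1\tau_2\tau_3-4=\kappa(c,d^n).
\end{align*}
For $\mu>0$ we have $\sinh(|n|\mu)>e^{(|n|-1)\mu}\sinh\mu$. Lemma \ref{type}, together with (P1) for $\langle c,d\rangle$, therefore gives
\[
\kappa(c,d^n)>16\,e^{(|n|-1)\ell(d)} .
\]
The lemma follows by taking logarithms.
\end{proof}

\end{document}
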